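\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Three-dimensional antiferromagnetic order beyond mean-field theory
in a spin-1/2 model of polymerized $A$C$_{60}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that polymerized $A$C$_{60}$ orders as an
antiferromagnetic array of ferromagnetic chains. We prove that this order
survives quantum and thermal fluctuations in the corresponding spin-1/2
Heisenberg model, provided the intrachain exchange $J_2<0$ is large enough
compared with the interchain exchange $J_1>0$. For every $\epsilon>0$ the
moment is then nearly saturated up to the temperature
$J_1(|J_2|/J_1)^{1/2-\epsilon}$, and the exponent $1/2$ cannot be improved.
The couplings may vary from bond to bond, so the chains need not be
orientationally ordered.
\end{abstract}
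\maketitle

The polymerized fullerides $A$C$_{60}$ ($A$=K, Rb, Cs) consist of covalently
bonded chains of singly charged molecules \cite{chauvet,stephens}. The
magnetic transition seen near 50 K was first attributed to a quasi-1D
spin-density wave \cite{chauvet}, and antiferromagnetic resonance in the Rb
and Cs salts was later read in the same way \cite{janossy}. Erwin, Krishna,
and Mele found instead that a mean-field treatment of the conduction band
favors a three-dimensional structure, in which each chain is ferromagnetic and
neighboring chains are antiparallel \cite{erwin}. They described it by
exchange constants $J_1>0$ between chains and $J_2<0$ along them, studied this
spin model classically, and noted that quantum fluctuations could be
significant \cite{mele}. To our knowledge, order in the quantum model has not
been proved for any ratio of these couplings. The standard proofs of N\'eel
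order \cite{dls,kls} need reflection positivity in planes lying between the
sites, whereas every mirror plane of this lattice contains sites, and
ferromagnetic exchange is not reflection positive in any case \cite{speer}.
Two recent preprints go beyond that method. One proves spontaneous
magnetization for the pure ferromagnet \cite{openai}. The other proves N\'eel
order for strongly coupled Hubbard models and nearly uniform Heisenberg models
on the hypercubic lattice \cite{mishra}; it starts from a reflection-positive
reference system, and in three dimensions it reaches only the ground state.

In this Letter, we prove that the structure proposed in Ref.~\cite{erwin} is
an equilibrium phase of the spin-1/2 model whenever $|J_2|/J_1$ is
sufficiently large. The result holds in three dimensions at nonzero
temperature, needs no translational symmetry, and identifies the power of
$|J_2|/J_1$ at which the moment is lost. We take the overall strategy from
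Ref.~\cite{openai}: an induction on pinned spins, a stable-polynomial estimate
for many pins at once, and a comparison with a random walk that spreads out
and is routed around obstacles. All of these steps are derived below for the
present model. Two difficulties are new. Antiferromagnetic bonds reverse the
walk in imaginary time, so that low temperature alone no longer makes returns
rare. Also, a single obstacle cuts a chain, so the strong exchange can be
exploited only by showing that the obstacles move.

The molecules occupy a body-centered orthorhombic (bco) lattice. In the
primitive basis $(a,b,c)/2$, $(a,-b,c)/2$, $(0,0,c)$ the sites form
$\mathbb{Z}^3$ and the chains run along $e_3$. Each site has two intrachain
bonds, $\pm e_3$, and eight interchain bonds, $\pm e_1$, $\pm e_2$,
$\pm(e_1-e_3)$, $\pm(e_2-e_3)$. The sign $\varepsilon_x=(-1)^{x_1+x_2}$
distinguishes corner from body-centered sites. We place a spin 1/2 on each
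site and take
\begin{equation}
H=\sum_{b=xy}J_b\,{\bf S}_x\cdot{\bf S}_y,\qquad
\begin{cases}
\kappa J_1\le J_b\le J_1&\text{between chains},\\
\kappa|J_2|\le -J_b\le|J_2|&\text{along chains},
\end{cases}
\label{ham}
\end{equation}
with $0<\kappa\le1$ fixed and the $J_b$ otherwise arbitrary. The system
occupies any finite set $\Lambda$. Spins outside $\Lambda$ are replaced by the
classical vectors $(0,0,\varepsilon_y/2)$, and no field acts in the bulk. We
set $k_B=1$, write $\ell=(|J_2|/J_1)^{1/2}$, and measure distances in the
maximum norm of $\mathbb{Z}^3$.

Our main result is the following. For each $\kappa$ and each
$0<\delta\le1/12$ there is an $\ell_0$ such that, for all $\ell\ge\ell_0$, all
couplings obeying Eq.~(\ref{ham}), all $\Lambda$, and all $x\in\Lambda$,
\begin{equation}
\varepsilon_x\langle S^3_x\rangle\ge\tfrac12\left(1-\ell^{-\delta/4}\right)
\qquad\text{if}\qquad T\le J_1\ell^{1-\delta}.
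\label{main}
\end{equation}
In the other direction, if $\ell\ge1$ and $x$ is farther than $\ell+2$ from
the exterior of $\Lambda$, then
\begin{equation}
\langle S^3_x\rangle^2\le 2J_1\ell/T.
\label{upper}
\end{equation}
For large $\ell$ the moment therefore falls from saturation to nearly zero at
$T=J_1\ell^{1+o(1)}$. This agrees with the scale $(J_1|J_2|)^{1/2}$ given by
chain mean-field theory \cite{sip}, and lies far below the single-site
mean-field value, which is of order $|J_2|$. Equation~(\ref{main}) implies
$\varepsilon_x\varepsilon_y\langle S^3_xS^3_y\rangle\ge\frac14-\frac12
\ell^{-\delta/4}$ at all separations. By convexity, it also implies that a
staggered field $h>0$ lowers the free energy per site by at least
$h(1-\ell^{-\delta/4})/2$. Since the boundary spins contribute only a surface
term, the order is spontaneous. The ground state is included by letting
$T\to0$.

The upper bound is elementary. Let $\phi_y=\max(0,1-|y_3-x_3|/\ell)$ on the
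chain of $x$ and $\phi_y=0$ elsewhere, and let $F=\sum_y\phi_yS^2_y$. The
Bogoliubov inequality \cite{mw} for $F$ and $S^1_x$ gives
\[
\langle S^3_x\rangle^2\le\frac{\langle[F,[H,F]]\rangle}{4T}
\le\frac1{8T}\sum_{b=yz}|J_b|(\phi_y-\phi_z)^2
\le\frac{2|J_2|/\ell+14J_1\ell}{8T},
\]
which is Eq.~(\ref{upper}).

To prove Eq.~(\ref{main}) we use the loop representation
\cite{toth,an,ueltschi}. Choose units with $|J_2|=2$ and put $c_b=|J_b|/2$.
Then $c_b\in[\kappa,1]$ along chains, $\ell^2c_b\in[\kappa,1]$ between them,
and the $c_b$ at any site sum to at most 3. The condition on $T$ becomes
$\beta\ge2\tau$, where $\tau=\ell^{1+\delta}/4$. Rotate the spins with
$\varepsilon_x=-1$ by $\pi$ about the second axis. Up to a constant, $-H$
becomes $\sum_bc_bK_b$. Here $K_b$ is the transposition on an intrachain bond,
$\sum_{\mu\nu}|\mu\mu\rangle\langle\nu\nu|$ on an interchain bond, and the
projector on spin up if $b$ has one end outside $\Lambda$. Expanding
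${\rm Tr}\,e^{-\beta H}$ places Poisson \emph{marks} of rate $c_b$ on each
bond, along a time circle of length $\beta$. Orient the strand above site $x$
in the time direction $\varepsilon_x$. At a mark inside $\Lambda$, of either
kind, each incoming strand continues along the outgoing strand of the other
site. At a boundary mark the incoming line ends and a new line begins. The
rotated spin is constant along lines. It is up on lines that end at the
boundary, and free on closed loops.

Divide the time circle into equal \emph{slots}, of length between $\eta/2$ and
$\eta$, whose endpoints we call grid times. A \emph{pin} is a site of
$\Lambda$ at a grid time. Given a set $P$ of pins, a closed loop that contains
no pin is called \emph{dead}, as are its points. All other points, including
the sites outside $\Lambda$, are \emph{live}. Let $\Pr_P$ be the Poisson law
reweighted by $2^{n_P}$, where $n_P$ counts the dead loops. Then
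\begin{equation}
\varepsilon_x\langle S^3_x\rangle
=\tfrac12\Pr\nolimits_\emptyset(x\text{ is live at time }0).
\label{moment}
\end{equation}
The Mecke formula \cite{last} expresses the expectation of a sum over marks as
an integral, with measure $c_b\,dt$, over an inserted mark. An insertion
creates at most one dead loop. Hence, for every $P$, the expected number of
$n$-tuples of distinct marks in a prescribed set is at most $2^n$ times its
Poisson value. We refer to this as the \emph{mark bound}.

Fix an even integer $L\ge8$ so large that $\alpha=\log2/\log L\le\delta/4$,
and put
\[
k=\lceil24/\delta\rceil,\qquad p=\ell^{-\delta/4},\qquad
N=\lceil(\log\ell)^{2/\alpha}\rceil .
\]
The constant $\eta$ is chosen small, depending only on $L$ and $k$, and $\ell$
is then taken large. Constants $C$ depend only on $\delta$ and $\kappa$, and
$\lesssim$ denotes an inequality up to a factor $C(\log\ell)^C$. Call a set of
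sites \emph{sparse} if every ball of radius $n\ge1$ contains at most
$kn^\alpha$ of them. We will show that for every $P$, every grid time $t$, and
every sparse $X$,
\begin{equation}
\Pr\nolimits_P(\text{all of }X\text{ is dead at time }t)\le p^{|X|}.
\label{claim}
\end{equation}
With $P=\emptyset$ and $X=\{x\}$, this and Eq.~(\ref{moment}) give
Eq.~(\ref{main}). The proof is by downward induction on $P$, which ranges over
the subsets of a finite set. Take $t=0$ and regard $X$ as a set of $m\ge1$
space-time points. If $X$ contains a pin or an exterior site there is nothing
to prove. Otherwise $P'=P\cup X$ is strictly larger than $P$, so we may assume
Eq.~(\ref{claim}) for $P'$. Unless otherwise indicated, probabilities,
expectations $\E$, and the words dead and live now refer to $P'$.

We first reduce Eq.~(\ref{claim}) to a bound on a mean. Let $R$ be the number
of points of $X$ whose outgoing line comes back to $X$ before reaching $P$ or
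a boundary mark, and let $r=\E R/m$. Then
\begin{equation}
\Pr\nolimits_P(X\text{ is dead})\le2^m\Pr(R=m)\le(2r)^m .
\label{test}
\end{equation}
The first inequality holds because $n_P\ge n_{P'}$ always, while $R=m$ and
$n_P\le n_{P'}+m$ when $X$ is dead for $P$. For the second it suffices to show
that $\E\lambda^R$ has only real zeros. Indeed, $R$ is then a sum of $m$
independent Bernoulli variables, and the product of their means is at most
$r^m$.

Call a polynomial \emph{stable} if it has no zero with all variables in the
open upper half plane. Multiplying, equating variables, differentiating,
substituting a real value, and taking limits all preserve stability, unless
the result vanishes identically \cite{bbl}. Replace the Poisson marks by
independent gates on a fine time mesh, at distinct times off the grid, each
marked with probability $\vartheta=c_b\Delta t$. Give each incoming strand of
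a gate or pin a variable $\zeta$, and each outgoing strand a variable $w$. To
a gate inside $\Lambda$ assign
\[
(1-\vartheta)(\zeta_1+w_1)(\zeta_2+w_2)+\vartheta(\zeta_1+w_2)(\zeta_2+w_1).
\]
This quadratic form has nonnegative coefficients and eigenvalues
$1,0,-\vartheta,\vartheta-1$. At a zero with positive imaginary parts, the
real and imaginary parts would span a plane on which the form is positive,
which is impossible; so it is stable. Assign the stable polynomials
$(1-\vartheta)(\zeta+w)+\vartheta(\zeta+1)$ to a boundary gate, $\zeta+1$ to a
pin of $P$, and $(\zeta+\lambda)w$ to a point of $X$. Multiply all of these,
and join each outgoing strand to the next incoming one by applying
$\partial_\zeta+\partial_w$ at $\zeta=w=0$. This operation preserves
stability. It sends $(Y+w)(\zeta+Y')$ to $Y+Y'$ and $\zeta+w$ to 2. Each dead
loop thus contributes 2, each line from $X$ to $X$ contributes $\lambda$, and
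every other line contributes 1. Letting $\Delta t\to0$ shows that
$\E\lambda^R$ is stable, and hence real-rooted. It remains to prove
$r\le p/2$.

We next express $r$ through a random walk. Condition on the dead loops. A
\emph{track} is a curve that follows live strands along their orientation,
changes site at marks shared with a dead loop, and ignores all other marks.
The tracks are determined by the dead loops and cover every live point once.
Each exterior site counts as a motionless track on which all functions vanish,
and a bond is live when both its ends are. Let $u(y,t)$ be the indicator that
the line leaving the live point $(y,t)$ reaches $X$ before $P$ or a boundary
mark, and let $f$ be its conditional mean. With $\sigma$ the elapsed time
along a track in $\Lambda$, we claim that between pins
\begin{equation}
-\frac{df}{d\sigma}(y)=\sum_{z\ {\rm live}}c_{yz}\,[f(z)-f(y)].
\label{backward}
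\end{equation}
Along a track $u$ changes only at ignored marks. At such a mark on the bond
$yz$ it decreases by $u(z)-u(y)$, evaluated on the outgoing strands. If this
difference is nonzero, no outgoing line returns to the mark before reaching a
pin or the boundary, since a returning line would be dead or would make the
two values equal. Deleting the mark then changes neither the difference, nor
the dead loops, nor the weight. The same holds for inserting a mark on a live
bond where $u(z)\ne u(y)$. The Mecke formula, with an arbitrary bounded
function of the dead loops as a factor, therefore replaces the sum over these
marks by $\int c_{yz}\,dt$. This is Eq.~(\ref{backward}).

For a function $h$ on the live points, let
$q(y,t)=\sum_zc_{yz}[h(z)-h(y)]^2$, summed over the live bonds at $y$. If $h$
solves Eq.~(\ref{backward}), multiplying by $h$ and integrating along all
tracks gives
\begin{equation}
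\int_0^\beta dt\sum_yq(y,t)=\sum_{\rm pins}\left(h_{\rm in}^2-h_{\rm out}^2\right).
\label{energy}
\end{equation}
Consider a walker that moves along the tracks, jumps across each live bond at
rate $c_b$, and is killed on leaving $\Lambda$. Its probability of reaching
$X$ before $P$ solves Eq.~(\ref{backward}), with the same incoming values at
the pins as $f$. By Eq.~(\ref{energy}) the difference of these two solutions
has $q=0$. It is therefore constant along each live line, and it vanishes
where that line meets a pin or the boundary. So the two solutions coincide.
Disregarding $P$ can only increase the probability of reaching $X$. The
resulting probability $g$ solves Eq.~(\ref{backward}) away from $X$, and
\begin{equation}
mr\le\E\sum_{x\in X}g_{\rm out}(x),\qquad
\int_0^\beta dt\sum_yq(y,t)\le m\quad\text{for }h=g.
\label{reduce}
\end{equation}

To use Eq.~(\ref{reduce}) we need to know how the dead sites are arranged at
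an arbitrary time $s$. A path will have steps $\pm e_i$, and a $*$-path will
have arbitrary steps of length one; connected and $*$-connected sets are
defined accordingly. A \emph{cluster} is a maximal $*$-connected set of dead
sites. Say that $z$ has rank $j$ if a dead $*$-path leads from $z$ to distance
$L^j$. Both $z$ and some site at distance $L^j/2$ from it then have rank
$j-1$. Iterating, as in Ref.~\cite{rath}, produces a binary tree with $2^j$
dead leaves, for which there are at most
$\prod_{i=1}^j(2L^i)^{3\cdot2^{j-i}}\le(8L^6)^{2^j}$ possibilities. The leaves
below a node of rank $i$ lie within $L^i$ of it, so leaves whose branches
split at rank $i$ are at least $L^i/4$ apart. A ball of radius $n$ thus holds
at most $(8n)^\alpha$ leaves. The leaves are therefore sparse, and no bond
joins two of them. A site that is dead at time $s$ was either dead at the
preceding grid time or has since been touched by a mark. By Eq.~(\ref{claim})
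and the mark bound, given leaves are all dead with probability at most
$2^{2^j}[p^{2^{j-1}}+(6\eta)^{2^{j-1}}]$. For small $\eta$ and large $\ell$, a
site has rank $j\ge1$ with probability at most $\exp(-2^j)$. Let $\rho(y,s)$
be the least integer $n\ge10$ such that every cluster $\mathcal C$ has
diameter at most $\max[n,{\rm dist}(y,\mathcal C)]/10$. Summing over the site
of $\mathcal C$ nearest to $y$ gives
\begin{equation}
\Pr(\rho>n)\le C\exp(-n^\alpha/C).
\label{tail}
\end{equation}

We use two standard facts about $\mathbb{Z}^3$ \cite{timar}. (1) If $V$ is a
finite component of the complement of a connected set, the sites of $V$
adjacent to that set are $*$-connected. (2) The sites at distance one from a
finite $*$-connected set that can be joined to infinity by a path avoiding it
form a connected set. Let $\mathcal I$ be the infinite connected component of
live sites, and let $y^+$ be the first site of $\mathcal I$ at or above $y$ on
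its chain. By (1), each component of the complement of $\mathcal I$ lies in
the smallest box containing some cluster. Hence, for $z=y+e_i$, both $y^+$ and
$z^+$ lie within $\rho/2$ of $y$. Join them by the path through $y$ and $z$.
If this path meets a cluster, the site before its first visit and the site
after its last visit both belong to the set in (2), which is live and provides
a detour. Treating the clusters in turn, we obtain a live path from $y^+$ to
$z^+$ within distance $\rho$ of $y$.

These detours use the weak bonds, and are too costly to be taken at every dead
site of a chain. We now show that they are rarely needed. A \emph{gap} is a
pair $a<a'$ of consecutive live sites on a chain. Consider the two time
windows that run from $s$ through the next $N$ full slots, one forward and one
backward. A gap at time $s$ is \emph{bridged} if both ends are exterior, or if
in one of these windows the tracks through $a$ and $a'$ stay on the chain,
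move less than $N/2$, and are neighbors throughout the middle third of some
full slot. Call $(y,s)$ \emph{good} if $\rho(y,s)\le N$ and every gap of its
chain that comes within $N$ of $y$ is bridged and has length at most $k$. We
claim that
\begin{equation}
\Pr[(y,s)\text{ is not good}]\lesssim\ell^{-4}.
\label{good}
\end{equation}

Let $I$ be the segment of the chain within $4N$ of $y$. By the mark bound, the
probability that interchain marks touch $I$ in both windows is
$\lesssim\ell^{-4}$. By symmetry we may suppose that none does so in the
forward window. We discard two further events. The first is that $I$ has at
least $k$ dead sites at the first grid time in the window. By
Eq.~(\ref{claim}) this has probability at most
$(9Np)^k\lesssim\ell^{-6}$. The second is that the window contains
$n=\lceil N/2\rceil$ intrachain marks on $I$, in chronological order, each
within $2k+1$ of the previous one. By the mark bound this has probability at
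most $9N[2(4k+3)(N+1)\eta]^n/n!$, which is less than $9N2^{-n}$ for small
$\eta$.

Outside these events, every line or track that comes within $3N$ of $y$ moves
less than $N/2$ during the window. Fewer than $k$ sites within $3N$ of $y$ are
then dead at any one time. The two tracks $a(t)<a'(t)$ of a gap near $y$
remain consecutive, since a track moves only by trading places with a dead
line, and so $a'(t)-a(t)\le k$. Call a slot \emph{quiet} if no mark in it
touches the interval $[a,a']$ occupied by the gap at the start of that slot.
List the intrachain marks whose lower end is within $k$ of $a(t)$ when they
occur. Successive entries are within $2k+1$ of each other, and every slot that
is not quiet contains one. At least $N/2$ slots are therefore quiet.

Fix the gap at time $s$, and let $\mathcal A$ be the event that all of the
above holds but the gap is not bridged. In each quiet slot we then have
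$2\le a'-a\le k$. If $a\in\Lambda$, insert marks on the bonds
$(a,a+1),\ldots,(a'-2,a'-1)$, in this order, during the first third of the
slot, and in the reverse order during the last third. If $a\notin\Lambda$, use
the mirror image of this pattern. The insertion carries one live line across
the dead ones, holds it next to the other, and brings it back. All connections
between the two ends of the slot are unchanged. Since pins lie only at grid
times, the weight $2^{n_{P'}}$ is unchanged too. The total measure
$\int\prod c_b\,dt$ of the inserted patterns is at least
$v=(\kappa\eta/6)^{2k}/(k!)^2$. We may insert patterns in any subset of the
quiet slots. The original configuration can be recovered, because the altered
slots are exactly those in whose middle third the two tracks are neighbors
throughout. The resulting configurations are thus all distinct, and
$\Pr(\mathcal A)(1+v)^{N/2}\le1$. Summing over the at most $CN$ possible gaps
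and using Eq.~(\ref{tail}) proves Eq.~(\ref{good}).

A bridged gap conducts almost as well as an intact bond. Suppose that $h$
obeys Eq.~(\ref{backward}), or that equation with its left side reversed in
sign, along the two tracks during the window. Then
$|dh/d\sigma|\le(3q)^{1/2}$. Transport the two values of $h$ to a time at
which the tracks are neighbors, and average over that time. For a gap within
$N$ of a good site $y$, this gives
\begin{equation}
[h(a,s)-h(a',s)]^2\lesssim Q(y,s)\equiv\sum_z(1+|z-y|)^{-4}
\Big[q(z,s)+\int_{s-N}^{s+N}q(z,t)\,dt\Big].
\label{bridge}
\end{equation}

We can now control the reversals of the walker. Take $x\in X$ with
$\varepsilon_x=+1$; for the other sublattice, reverse all times. Let $\Sigma$
be the segment of its chain within $10\tau$ of $x$. Let $G_x(s)$ be the event
that all sites of that chain within $11\tau$ of $x$ are good at time $s$; it
fails with probability $\lesssim\tau\ell^{-4}$. Let $\omega_x$ be the
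probability, given the dead loops, that a walker started just after $(x,0)$
changes chain or moves beyond $\Sigma$ before time $\tau$. We claim that
\begin{equation}
\E\,\omega_x\lesssim\ell^{\delta-1/8}.
\label{loss}
\end{equation}
Moving $n$ sites along the chain in time $t$ requires $n$ marks or jumps on
prescribed bonds, in chronological order. Generating the jumps by independent
Poisson clocks, we see that this has probability at most $2(3t)^n/n!$, which
is at most $2e^{-2t}$ for $n\ge10t$. The walker jumps to another chain with
probability at most $8\tau\ell^{-2}$. Its track may also be led off the chain
by an interchain mark. Before the time $\tau_1=\ell^{3/4}$, such a mark occurs
within $10\tau_1$ of $x$ with probability at most
$C\tau_1^2\ell^{-2}=C\ell^{-1/2}$.

At later times such marks are present, but the walker has spread out. Let
$\psi(y,t)$ be the probability that it is at $y$ at time $t\le\tau$ without
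having left the chain. On the chain, $\psi$ obeys Eq.~(\ref{backward}) with
the left side reversed in sign, and tracks entering the chain start with
$\psi=0$. Hence $\max_y\psi$ does not increase, and
$\int dt\sum_yq\le1$ for $h=\psi$. Let $s\in[\tau_1/2,\tau_1]$ and
$n=\lceil\ell^{1/4}\rceil$. Among the $n$ live sites following a live site
$y\in\Sigma$, one has $\psi\le1/n$. On $G_x(s)$, Eq.~(\ref{bridge}) then gives
$\psi(y,s)\lesssim1/n+[n\sum_zQ(z,s)]^{1/2}$. Outside $\Sigma$, $\psi$ is
bounded by the probability of the long excursion just estimated. Averaging
over $s$, we find that $\Psi=\max_y\psi(y,\tau_1)$ satisfies
\[
\E\Psi\lesssim1/n+(n/\tau_1)^{1/2}\lesssim\ell^{-1/4}.
\]
The number $M$ of interchain marks touching $\Sigma$ before time $\tau$ has
$\E M\le C\tau^2\ell^{-2}\le C\ell^{2\delta}$. Those later than $\tau_1$
remove a probability of at most $\min(1,M\Psi)\le(M\Psi)^{1/2}$. The
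Cauchy--Schwarz inequality completes the proof of Eq.~(\ref{loss}).

A walker that stays on its chain cannot meet $X$ at times $0<t\le\tau$. For
each $s\in[\tau/2,\tau]$ we therefore have
\begin{equation}
g_{\rm out}(x)\le\omega_x+\max_{y\in\Sigma\ {\rm live}}g(y,s).
\label{start}
\end{equation}
It remains to bound the last term by the energy in Eq.~(\ref{reduce}). From
now on $q$ and $Q$ refer to $h=g$; the windows around $s$ contain no point of
$X$. Extend $g(\cdot,s)$ to a finitely supported function on $\mathbb{Z}^3$ by
$\tilde g(y)=g(y^+,s)$. With $\nabla_i$ the forward difference along $e_i$,
put
\[
D(y)=|\nabla_3\tilde g(y)|+\ell^{-1}|\nabla_1\tilde g(y)|
+\ell^{-1}|\nabla_2\tilde g(y)| .
\]
The live paths constructed above can be taken to have at most $C\rho^3$ bonds,
each with $c_b\ge\kappa\ell^{-2}$. So $|\nabla_i\tilde g|^2\le
C\ell^2\rho^7Q$ for each $i$. If $y$ is good, at most $N$ bridged gaps
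separate $y^+$ from $(y+e_3)^+$, and Eq.~(\ref{bridge}) improves this to
$|\nabla_3\tilde g|^2\lesssim Q$. In the same way
$|g-\tilde g|^2\lesssim Q$ at good live sites. Thus $D^2\lesssim WQ$, where
$W=1$ at good sites and $W=\ell^2\rho^7$ elsewhere. Equations~(\ref{tail}) and
(\ref{good}), with H\"older's inequality, give
\begin{equation}
\E[W;\ \text{not good}]\le\ell^2(\E\rho^{28})^{1/4}
\Pr(\text{not good})^{3/4}\lesssim\ell^{-1}.
\label{weight}
\end{equation}

The three-dimensional character of the lattice enters through the inequality
\begin{equation}
\tilde g(y)\le C\sum_z\frac{D(z)}{[1+d(y,z)]^2},\qquad
d(y,z)=\max\left(|y_1-z_1|,\,|y_2-z_2|,\,|y_3-z_3|/\ell\right).
\label{sobolev}
\end{equation}
To see this, cut the chains into blocks of $\lceil\ell\rceil$ sites, which
again form a cubic lattice. The value of $\tilde g$ at a site differs from its
block average by at most the sum of $D$ over the block. The averages over
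adjacent blocks differ by at most the sum of $D$ over both. Finally, summation
by parts writes any block average as the pairing of these differences with the
gradient of the Green function of $\mathbb{Z}^3$, which decays as the inverse
square of the distance \cite{lawler}.

For each $x\in X$ with $\varepsilon_x=+1$ for which $G_x(s)$ holds, let $y_x$
attain the maximum in Eq.~(\ref{start}). Put
$\Theta(z)=\sum_x[1+d(y_x,z)]^{-2}$, summed over these $x$. Then
\begin{equation}
\sum_xg(y_x,s)\lesssim\sum_z\Theta\,(WQ)^{1/2}
\le\Big(\sum_z\Theta^2W\Big)^{1/2}\Big(\sum_zQ\Big)^{1/2}.
\label{pair}
\end{equation}
The convolution of two inverse squares in three dimensions decays as the
inverse distance, so
\[
\sum_z\Theta^2\le C\ell\sum_{x,x'}[1+d(y_x,y_{x'})]^{-1}
\le Cm\ell\tau^\alpha .
\]
In the last step, sparseness allows at most $C\tau^\alpha$ points $x'$ within
$40\tau$ of $x$. For the others $d(y_x,y_{x'})\ge|x-x'|/2\ell$, and the sum
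over dyadic shells converges because $\alpha<1$. The same bound holds for the
nonrandom function $\Theta_0(z)=\sum_{x\in X}[1+d(x,z)]^{-2}$. Moreover,
$\Theta\le C\ell^{2\delta}\Theta_0$, since $d(x,y_x)\le3\ell^\delta$. We use
$\Theta$ at good sites, and $\Theta_0$ with Eq.~(\ref{weight}) at the others,
to obtain
\[
\E\sum_z\Theta^2W\lesssim m\ell\tau^\alpha\left(1+\ell^{4\delta-1}\right)
\lesssim m\ell\tau^\alpha .
\]
By Eq.~(\ref{reduce}), the average of $\sum_zQ(z,s)$ over
$s\in[\tau/2,\tau]$ is $\lesssim m/\tau$. Now average Eq.~(\ref{start}) over
$s$, using $g\le1$ when $G_x(s)$ fails, and add the contributions of the two
sublattices. Equations~(\ref{reduce}), (\ref{loss}), and (\ref{pair}) give
\begin{equation}
r\lesssim\ell^{\delta-1/8}+\tau\ell^{-4}+\left(\ell\tau^{\alpha-1}\right)^{1/2}
\lesssim\ell^{-\delta/3},
\end{equation}
where we used $\delta\le1/12$ and $\alpha\le\delta/4$. No constant depends on
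$\Lambda$, $\beta$, $P$, or $X$. For large $\ell$ the right side, including
its logarithmic factor, is less than $p/2$. Equation~(\ref{test}) then closes
the induction, which proves Eq.~(\ref{claim}) and with it Eq.~(\ref{main}).

The scope of this result should be stated carefully. The threshold $\ell_0$
supplied by the proof is very large. The calculations of
Refs.~\cite{erwin,mele} give the signs of $J_1$ and $J_2$ assumed here, but we
do not claim that the ratio in RbC$_{60}$ lies in the range covered.
Equation~(\ref{upper}) shows that the moment is small well above
$(J_1|J_2|)^{1/2}$, but not that it vanishes there. Also, the spins in
Eq.~(\ref{ham}) are localized, so our argument does not bear on the
semi-metallic spectrum predicted in Ref.~\cite{erwin}.

The calculations of Ref.~\cite{erwin} assumed a single orientation for all
chains, and left open the effect of other arrangements. Diffraction has since
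shown that the arrangement differs between KC$_{60}$ and RbC$_{60}$
\cite{launois}. Within the spin model this question is settled by
Eq.~(\ref{main}), which holds for each set of couplings separately. Any
pattern of orientations, periodic or random, gives the same magnetic
structure, so long as it preserves the signs of the couplings and changes
their magnitudes by a bounded factor. In fact, lower bounds were used only for
the bonds along $e_1$, $e_2$, and $e_3$. The remaining interchain bonds may
vanish, so the result also covers a simple orthorhombic stacking of the
chains.

In summary, we have proved that strongly coupled ferromagnetic spin-1/2 chains
on the bco lattice order antiferromagnetically in three dimensions, in the
pattern that mean-field theory predicted for $A$C$_{60}$. The moment remains
nearly saturated up to temperatures $J_1(|J_2|/J_1)^{1/2-\epsilon}$, this
exponent is optimal, and the order is insensitive to bounded disorder in the
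exchange constants. Extending the proof to comparable values of $J_1$ and
$|J_2|$, and to itinerant electrons, remains open.

\end{document}
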